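\documentclass[reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{prop}[Th]{Proposition}
\newtheorem{cor}[Th]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\Omd}{\Omega^\delta}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{A short proof of convergence for dimers\\ in piecewise Temperleyan domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marianna Russkikh proved that the dimer coupling function of a piecewise Temperleyan domain has a scaling limit, and that the height fluctuations converge to the Gaussian Free Field. We give a simpler proof. Instead of the coupling function, which blows up at concave corners, we study its primitive in the other variable. The primitive converges uniformly up to the boundary, and its behavior at the concave corners follows from one maximum principle. No regularity of the boundary is needed.

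We also deduce in full the convergence to the Gaussian Free Field and the convergence of the expected double-dimer height function to harmonic measure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent{\bf Dimer model.}
A uniformly random domino tiling is governed by its \emph{coupling function} $C(u,v)$, the inverse of the Kasteleyn matrix. Here $u$ is a black square and $v$ is a white one. Kenyon~\cite{K00,K01} found the scaling limit of this function in Temperleyan domains and deduced that the height fluctuations converge to the Gaussian Free Field. Russkikh~\cite{R} did the same for \emph{black-piecewise Temperleyan} domains, which may have any number of black corners but only a fixed number $2n$ of white ones.

The difficulty lies at the $n-1$ concave white corners, where the limit of $C(\cdot,v)$ is unbounded. The proof in~\cite{R} handles it with one-sided bounds, crossing estimates for the random walk, a comparison of maxima on consecutive scales and Picard's theorem. A further argument shows that normalized functions cannot concentrate at the boundary. A second proof of the convergence to the free field is due to Berestycki and Liu~\cite{BL}. It covers more general graphs, under a restriction on the order of convex and concave corners, and uses scaling limits of spanning trees and imaginary geometry.

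\medskip
\noindent{\bf Double dimers.}
Remove a black boundary square $u_0$ and a white boundary square $v_0$ from a domain, and tile the old and the new domain independently. The difference of the two height functions is the \emph{double-dimer height function}. For polygons, Russkikh showed that its expectation tends to the harmonic measure of the arc $(u_0v_0)$, by applying her convergence theorem once for each color.

\medskip
\noindent{\bf Main results.}
We reprove these results; all definitions are in Section~\ref{S2}. Throughout, $\Omd$ are tileable $2n$-black-piecewise Temperleyan domains of mesh $\delta$ that approximate a bounded simply connected domain $\Om$. A conformal map $\phi\colon\Om\to\HH$ is fixed, and $x_1,\dots,x_{2n}\in\RR$ are the limiting positions of the white corners. Put
\[
s(\zeta)=\kappa\prod_{x_j\text{ concave}}(\zeta-x_j)^{\frac12}\prod_{x_j\text{ convex}}(\zeta-x_j)^{-\frac12},
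\qquad
P(u)=\frac{\overline{\eta}_u}{s(\phi(u))},\qquad
Q(v)=\overline{\eta}_v\,\phi'(v)\,s(\phi(v)).
\]
Here $\eta=1$ in even rows and $\eta=i$ in odd rows, and $\kappa\in\{1,i\}$ is specified in Section~\ref{approx}. We write $a^+=a$ and $a^-=\overline a$, and denote the coupling function of the whole plane by $C_\CC$.

\begin{Th}\label{main}
Let squares $u,v$ of $\Omd$ tend to two distinct points, each of which is an interior point or a flat boundary point of $\Om$. Then
\begin{equation}\label{formula}
C(u,v)=\frac{\delta\,\eta_u\eta_v}{2\pi}\sum_{\sigma,\tau=\pm}\frac{P(u)^\sigma\,Q(v)^\tau}{\phi(u)^\sigma-\phi(v)^\tau}+o(\delta).
\end{equation}
Moreover, $C-C_\CC=O(\delta)$ on compact subsets of $\Om\times\Om$.
\end{Th}

Since the sequences of squares are arbitrary, \eqref{formula} is locally uniform. If $v$ is a boundary square tending to a flat point $v_0$, it says that $\delta^{-1}C(\cdot,v)$ converges to a multiple of the holomorphic function
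\[
z\mapsto\frac{1}{s(\phi(z))\,(\phi(z)-\phi(v_0))}.
\]
Up to normalization, this is~\cite[Theorem~1.3]{R}. The case of interior points gives~\cite[Theorem~6.1]{R}. The next two statements contain~\cite[Theorem~1.2]{R} and~\cite[Corollary~1.4]{R}.

\begin{cor}\label{double}
Let a black and a white boundary square of $\Omd$ tend to distinct flat points $u_0$ and $v_0$. Then the expected double-dimer height function, normalized to vanish on the counterclockwise arc $(v_0u_0)$, converges locally uniformly in $\Om$ to the harmonic measure of $(u_0v_0)$.
\end{cor}

\begin{cor}\label{gff}
The height fluctuations $\hbar=h-\EE h$ in $\Omd$ converge to $\pi^{-1/2}$ times the Gaussian Free Field in $\Om$ with Dirichlet boundary conditions. More precisely, let
\[
G(z,z')=\frac1{2\pi}\log\bigg|\frac{\phi(z)-\overline{\phi(z')}}{\phi(z)-\phi(z')}\bigg|.
\]
\begin{enumerate}
\item[1.] At vertices tending to distinct points $z_1,\dots,z_k\in\Om$, the joint cumulant of $\hbar$ tends to $G(z_1,z_2)/\pi$ if $k=2$, and to $0$ otherwise.
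\item[2.] For $f\in C_c^\infty(\Om)$, the variable $\hbar(f)=\delta^2\sum_zf(z)\hbar(z)$ converges in law to a centered Gaussian of variance $\pi^{-1}\iint f(z)G(z,z')f(z')$.
\end{enumerate}
\end{cor}

To prove Theorem~\ref{main} we fix the black square and integrate in the white one: $\Phi=\delta^{-1}\int C(u,v)\,dv$. Like a Schwarz--Christoffel map, $\Phi$ sends the boundary arcs to vertical and horizontal segments. Two elementary facts then suffice.
\begin{enumerate}
\item[$\rhd$] The functions $\pm\re\Phi\pm\im\Phi$ obey the maximum principle up to the boundary, \emph{including the concave corners}. Only the pole and the convex white corners are exceptional.
\item[$\rhd$] By Stokes' formula, the Dirichlet integral of $\Phi$ away from the pole is controlled by the lengths of the $2n$ segments.
\end{enumerate}
Together they give compactness up to the boundary. The first fact also removes the leading term of the limit at each concave corner, and Liouville's theorem finishes the proof. None of the tools from~\cite{R} listed above is needed for Theorem~\ref{main}.

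Several ingredients come from earlier work. The map $\Phi$ is a square tiling in the sense of~\cite{BSST}. In the bulk, our maximum principle is an instance of the harmonicity of primitives on T-graphs~\cite{KS,CLR}. Dirichlet conditions for primitives on Temperleyan boundaries appear in~\cite{CLR,CD}, and energy methods for discrete holomorphic functions in~\cite{Sk,BP}, among others. As in~\cite{R}, which follows~\cite{CHI}, we get an a priori bound by normalizing and arguing by contradiction. Our contribution is to treat the concave corners through the diagonal projections of $\Phi$. The corollaries use Kenyon's method of moments, together with two observations of Russkikh: the factorization~\eqref{factor} and the cancellation of $s$.

\medskip
\noindent{\bf Organization of the paper.}
Section~\ref{S2} fixes notation and lists the standard facts we use. The two properties of the primitive are established in Section~\ref{S3}, and Theorem~\ref{main} in Section~\ref{S4}. Sections~\ref{S5} and~\ref{S6} contain the corollaries.

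\section{Definitions and standard facts}\label{S2}

\subsection{Piecewise Temperleyan domains}
Tile the plane by closed squares of side $\delta$ centered at the points of $\delta\mathbb Z^2$, and identify each square with its center. \emph{Vertices} and \emph{edges} are those of the squares. The square $\delta(k+il)$ is black if $k+l$ is even and white otherwise. Its \emph{index} is $l\bmod 2$. This gives four classes $B_0,B_1,W_0,W_1$, and every vertex lies on one square of each class. We put $\eta=1$ for index $0$ and $\eta=i$ for index $1$.

A discrete domain $\Omd$ is the interior of a simple closed path of edges. Its squares are called \emph{inner} and all others \emph{outer}. At a corner, the boundary separates one square from the other three. The corner takes the color of this square. It is \emph{convex} if the square is inner and \emph{concave} otherwise.

Each boundary edge is a side of one black square. The edge has \emph{type} $k$ if this square is an outer square of $B_k$ or an inner square of $B_{1-k}$. Along the boundary the type is preserved at straight vertices and at black corners, and changes at white corners. So there is an even number $2n$ of white corners, and they cut the boundary into \emph{arcs} of alternating types. The domain is then called \emph{$2n$-black-piecewise Temperleyan}.

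In a tileable domain, $n+1$ white corners are convex and $n-1$ are concave. Indeed, let $d_B$ and $d_W$ be the number of convex corners minus the number of concave corners of each color. The total turning of the boundary gives $d_B+d_W=4$. Counting incidences of vertices and inner squares gives $d_B-d_W=4(\#\text{black}-\#\text{white})=0$.

\subsection{Coupling function and height function}
For adjacent white and black squares put $K(v,u)=(u-v)/\delta$, and put $K=0$ for other pairs. These are Kasteleyn weights, so the restriction of $K$ to a tileable domain has an inverse $C(u,v)$, see~\cite{Ka,K00}. We extend $C$ by zero to outer squares. Since $K(v,u)\in\eta_u\eta_v\RR$, also $C(u,v)\in\eta_u\eta_v\RR$.

A function $F$ on the squares of one color is \emph{discrete holomorphic} at a square $q$ of the other color if $\sum_{q'\sim q}(q'-q)F(q')=0$. Thus $C(\cdot,v)$ and $C(u,\cdot)$ are discrete holomorphic at all inner squares except $v$ and $u$ respectively.

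For an edge $e$, let $u_e$ and $v_e$ be its black and white squares, and let $\one_e$ be the indicator that they form a domino. Given an orientation of $e$, put $\epsilon_e=1$ if $u_e$ is on the left and $\epsilon_e=-1$ otherwise. The \emph{height function} has increments $dh(e)=\epsilon_e(\frac14-\one_e)$ and vanishes at a fixed boundary vertex. Hence $\hbar=0$ on the whole boundary.

We use three classical facts. The third is needed only for the corollaries.
\begin{enumerate}
\item[(F1)] A discrete holomorphic function is harmonic, for the simple random walk, on each of its two sublattices of mesh $2\delta$. If a discrete harmonic function is bounded by $1$ in a disc of radius $r$, its increments at the center are $O(\delta/r)$. A bounded sequence of such functions has a subsequence that converges locally uniformly, together with its difference quotients~\cite{CS}.
\item[(F2)] On the whole plane, $K$ has a two-sided inverse $C_\CC$ satisfying~\cite{K00}
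\[
C_\CC(u,v)=\delta\,\eta_u\eta_v\re\frac{\overline\eta_u\overline\eta_v}{\pi(u-v)}+O\Big(\frac{\delta^2}{|u-v|^2}\Big).
\]
\item[(F3)] For distinct edges, $\EE[\one_{e_1}\cdots\one_{e_k}]=\det[A(e_j,e_l)]$, where $A(e,e')=K(v_e,u_e)\,C(u_e,v_{e'})$, see~\cite{K97}.
\end{enumerate}

\subsection{Approximation of a continuous domain}\label{approx}
We say that $\Omd$ \emph{approximate} $\Om$ if there are conformal maps $\phi^\delta\colon\Omd\to\HH$ whose inverses converge to $\phi^{-1}$ locally uniformly, and under which the white corners converge to distinct real points $x_1,\dots,x_{2n}$. After splitting the sequence into finitely many parts, we assume that the convexity of each corner and the type of each arc do not depend on $\delta$. We choose $\kappa$ so that $s$ is imaginary on the arcs of type $0$ and real on those of type $1$. By the count of corners, $|s(\zeta)|\sim|\zeta|^{-1}$ at infinity.

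In~\cite{R} the boundary curve of $\Omd$ and its white corners are within $O(\delta)$ of a piecewise smooth Jordan curve and of its marked points. This is a special case: by Rad\'o's theorem~\cite[Theorem~2.11]{P}, uniform convergence of Jordan curves implies uniform convergence of their Riemann maps. (Closeness must refer to curves rather than sets, because a corner at the dead end of a thin corridor acts from the mouth of the corridor.)

A point $p\in\partial\Om$ is \emph{flat} if, in a fixed disc around $p$, the domains $\Omd$ coincide with lattice half-planes and $\Om$ coincides with their limit. This is the setting of the boundary pole in~\cite[Section~5]{R}. By reflection, $\phi^\delta\to\phi$ near such a point. We choose $\phi$ to be finite at the flat points under consideration.

\subsection{The Dirichlet integral}
We transplant points and functions from $\overline{\Omd}$ to $\overline\HH=\HH\cup\RR\cup\{\infty\}$ by $\phi^\delta$. This preserves the Dirichlet integral $\En(f)=\int|\nabla f|^2$. To measure distances in $\overline\HH$ we identify it with the closed unit disc by a M\"obius map, and $D(p,r)$ denotes a relatively open ball in this metric. Wolff's lemma~\cite[Section~2.2]{P} gives the following.
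\begin{enumerate}
\item[(F4)] Connected subsets of $\overline{\Omd}$ of small Euclidean diameter have small diameter in $\overline\HH$, uniformly in $\delta$.
\end{enumerate}
We also recall two classical length--area inequalities.

\begin{lemma}\label{LA}
Let $f$ be continuous up to the boundary and locally Lipschitz inside.
\begin{enumerate}
\item[1.] Let $f$ be defined on $D(p,\sqrt\rho)$, where $\rho<1$. For some $r\in(\rho,\sqrt\rho)$, its oscillation on the circle or circular arc bounding $D(p,r)$ is at most $(4\pi\En(f)/|\log\rho|)^{1/2}$.
\item[2.] Let $f$ be defined on $\overline\HH$ and constant on each of two paths of diameter at least $r$. Then the two constants differ by at most $c_r\En(f)^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By Cauchy--Schwarz, the oscillation $\omega(r)$ satisfies $\int\omega(r)^2\,dr/r\le2\pi\En(f)$.

2. Let $f=a$ on such a path in the unit disc. There is a strip of width $r$ made of parallel chords that all meet the path. By Cauchy--Schwarz on each chord, the integral of $|f-a|^2$ over the strip is at most $4\En(f)$. By the Poincar\'e inequality, $a$ is within $c_r\En(f)^{1/2}$ of the mean of $f$ over the disc.
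\end{proof}

\section{The primitive of the coupling function}\label{S3}

\subsection{Definition}
Fix an inner black square $u$. We assume that $u\in B_0$. The other case follows by a shift by $\delta(1+i)$, which exchanges the two indices and the two types and leaves~\eqref{formula} unchanged.

On the edges of $\overline{\Omd}$ define
\[
d\Phi=\delta^{-1}C(u,v_e)\,dz .
\]
The integral of this form around a white square is zero. Counterclockwise around an inner black square $u'$ it is $-i\sum_vC(u,v)K(v,u')$, which is $-i$ for $u'=u$ and zero otherwise. So $\Phi=X+iY$ is defined on the vertices up to an additive constant, $X$ is single-valued, and $Y$ has monodromy $-1$ around $u$. Local statements about $\Phi$ refer to any branch. We extend $\Phi$ bilinearly to every inner square other than $u$.

Since $C(u,\cdot)$ is real on $W_0$, imaginary on $W_1$ and zero on outer squares, we have:
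\begin{enumerate}
\item[(a)] on a white square, $\Phi$ is complex affine, with real derivative on $W_0$ and imaginary derivative on $W_1$;
\item[(b)] $X$ is constant along the sides of any square of $B_0$, and $Y$ along the sides of any square of $B_1$;
\item[(c)] $X$ is constant along the arcs of type $0$, and $Y$ along the arcs of type $1$.
\end{enumerate}
By~(b), $X$ extends to $u$ as a constant. Also by~(b), we can define a function $\Phi_B$ on black squares, equal to $X$ on $B_0$ and to $iY$ on $B_1$. For an inner white square $v$,
\begin{equation}\label{deriv}
\Phi_B(v+\delta)-\Phi_B(v-\delta)=C(u,v),\qquad \Phi_B(v+i\delta)-\Phi_B(v-i\delta)=iC(u,v).
\end{equation}
In particular, $\Phi_B$ is discrete holomorphic.

\subsection{The maximum principle}

\begin{lemma}\label{max}
Let $D$ be a relatively open subset of $\overline{\Omd}$. Suppose that $\overline D$ is disjoint from the square $u$ and carries a branch of $\Phi$. Then each of the four functions $L=\pm X\pm Y$ attains its maximum over $\overline D$ on $\overline D\smallsetminus D$ or at a convex white corner.
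\end{lemma}

\begin{proof}
By~(a), $L$ is constant along one diagonal of each white square. This \emph{level diagonal} has one direction on $W_0$ and the other on $W_1$. Orient the sides of every white square, inner or outer, away from the ends of its level diagonal. (The result is the Manhattan lattice.) Opposite sides of a white square then point in opposite directions.

Each vertex lies on the level diagonal of exactly one of its two white squares. So it has two outgoing edges, both sides of that square. Of the two sides of a black square at any vertex, one is therefore outgoing and one is incoming. Hence the boundary of each black square is a directed cycle.

Suppose the lemma fails. Then the set $Z$ of maximum points lies in $D$ and contains no convex white corner. A segment of $\overline{\Omd}$ that starts in $Z$, and along which $dL=0$, cannot reach $\overline D\smallsetminus D$, so it stays in $Z$. As $L$ is affine on horizontal and vertical segments in each square, $Z$ contains a vertex.

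Let $z\in Z$ be a vertex, and let $v$ be the white square carrying its outgoing edges. If $v$ is inner, the increments of $L$ along these edges are nonpositive and add up to zero, so both vanish. If $v$ is outer, then $dL=0$ on its sides by definition. Thus every directed path in $\overline{\Omd}$ that starts in $Z$ stays in $Z$.

Since $z$ is not a convex white corner, it lies on an inner black square. Two inner black squares adjacent to the same inner white square either share a vertex or are joined by two opposite sides of that square, one in each direction. So directed paths from $z$ reach every inner black square, including $u$. This is a contradiction.
\end{proof}

\subsection{The energy estimate}
The size of $\Phi$ will be measured by
\[
M=1+\sum_{\gamma}\Big|\int_\gamma d\Phi\Big|,
\]
where the sum runs over the $2n$ boundary arcs.

\begin{lemma}\label{energy}
Let $\phi^\delta(u)\to\beta\in\overline\HH$. For every $r>0$ and all small $\delta$, the Dirichlet integral of $\Phi$ outside $D(\beta,r)$ is at most $c_r+cM^2$, where $c$ is an absolute constant.
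\end{lemma}

\begin{proof}
Let $f$ be a real function on the vertices such that $df=\lambda\,dX$ along each edge, with $\lambda\in[0,1]$ depending on the edge. Extend $f$ bilinearly. On a white square, $f$ is constant on two opposite sides, so it is affine and
\[
df\wedge dY=\lambda|\nabla X|^2\,dx\,dy\ge|\nabla f|^2\,dx\,dy .
\]
On a black square, $df\wedge dY=0$ by~(b). Every edge with $df\ne0$ is a side of an inner white square, so the white squares carry a fixed proportion of $\En(f)$. Summing Stokes' formula over the inner squares other than $u$, we get
\begin{equation}\label{stokes}
\En(f)\le c\Big(f(u)+\oint_{\partial\Omd}f\,dY\Big).
\end{equation}
By~(c), only the arcs of type $0$ contribute to the integral, and $f$ is constant on each of them.

Normalize $X$ so that its largest value on these arcs is $0$. Its values on them then lie in $[-M,0]$. Let $z$ be a vertex outside $D(\beta,r/2)$ with $t=X(z)>0$. Let $Z$ be the set of vertices joined to $z$ by a lattice path on which $X\ge t$. For small $\varepsilon>0$, inequality~\eqref{stokes} applies to $f=\varepsilon\one_Z$. This function is nonconstant and vanishes on the arcs of type $0$, so $f(u)>0$. Thus $X\ge t$ on a path from $z$ to $u$. By~(F4), this path has diameter at least $r/4$ in $\overline\HH$.

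Next take $f=\min(\max(X,0),t)$ on the vertices. It equals $t$ on this path and $0$ on the arcs of type $0$. Lemma~\ref{LA} and~\eqref{stokes} give $t^2\le T_r\,t$ for a constant $T_r$. So $X\le T_r$ at all vertices outside $D(\beta,r/2)$.

Finally take $f=\min(X,T_r)$. Then~\eqref{stokes} gives $\En(f)\le c(T_r+M^2)$. On the white squares outside $D(\beta,r/2)$ we have $|\nabla\Phi|^2=2|\nabla f|^2$. The Dirichlet integral of $\Phi$ on a black square is at most a constant times that on its inner neighbors. Together with~(F4), this proves the lemma.
\end{proof}

\section{Convergence of the coupling function}\label{S4}

\subsection{Limits of the primitive}

\begin{prop}\label{limit}
Let $\phi^\delta(u)\to\beta\in\overline\HH\smallsetminus\{x_1,\dots,x_{2n},\infty\}$. Then $M$ stays bounded. Along a subsequence, and up to additive constants, $\Phi$ converges locally uniformly in $\overline\HH\smallsetminus\{\beta\}$. For any such limit $\Psi$, the function $R=\Psi'/s$ extends holomorphically to $\CC\smallsetminus\{\beta,\overline\beta\}$, is real on $\RR$ and tends to $0$ at infinity.
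\end{prop}

\begin{proof}
We first prove the last two assertions for $\Phi/M$ in place of $\Phi$, and then show that $M$ is bounded.

\emph{Compactness.} Fix $p\ne\beta$ and a small $\rho$. By Lemmas~\ref{LA} and~\ref{energy}, for small $\delta$ there is $r\in(\rho,\sqrt\rho)$ such that $\Phi/M$ oscillates by $O(|\log\rho|^{-1/2})$ on the circle or circular arc bounding $D(p,r)$. This ball contains at most one white corner. If it contains one, then by~(c) the value of $X$ there equals its value at one end of the circular arc, and the value of $Y$ equals its value at the other end. By Lemma~\ref{max}, the oscillation on the whole ball is $O(|\log\rho|^{-1/2})$ too.

The Arzel\`a--Ascoli theorem now gives a subsequential limit $\Psi$, continuous up to the boundary away from $\beta$. By~(F1) and~\eqref{deriv}, $\Psi$ is holomorphic inside, and locally uniformly in $\Om$ away from the pole
\begin{equation}\label{Cpsi}
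C(u,v)=2\delta M\Big(\eta_v\re\big[\overline\eta_v\,(\Psi\circ\phi)'(v)\big]+o(1)\Big).
\end{equation}

\emph{Boundary conditions.} Property~(c) passes to the limit away from $\beta$. So $\Psi$ extends by reflection across the open arcs, and $R$ is real on them. At infinity, $\Psi'=O(|\zeta|^{-2})$ and hence $R\to0$.

At a marked point, consider $\xi\mapsto\Psi(x_j+\xi^2)-\Psi(x_j)$ in a quarter-disc. This function is real on one side and imaginary on the other, so it extends to an odd holomorphic function. Hence
\[
\Psi(\zeta)=\Psi(x_j)+a_j(\zeta-x_j)^{\frac12}+b_j(\zeta-x_j)^{\frac32}+\cdots,\qquad a_j\in\RR\cup i\RR .
\]
The term $a_j(\zeta-x_j)^{1/2}$ takes its values in a coordinate quadrant. If $a_j\ne0$, one of the functions $\pm\re\Psi\pm\im\Psi$ therefore has a strict local maximum at $x_j$. By uniform convergence, the corresponding function $\pm X\pm Y$ is then larger at the discrete corner than anywhere on a small fixed circular arc around it. Lemma~\ref{max} forbids this if the corner is concave. So $a_j=0$ at every concave corner. It follows that $R$ is bounded near all the points $x_j$, and these singularities are removable.

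\emph{Boundedness of $M$.} Suppose that $M\to\infty$ along the subsequence. The constant $c$ in Lemma~\ref{energy} does not depend on $r$, so $\int_\HH|\Psi'|^2<\infty$. Then $R$ is square integrable near $\beta$ and $\overline\beta$, and these singularities are removable as well. By Liouville's theorem $R=0$, so $\Psi$ is constant.

Consequently $M^{-1}\int_\gamma d\Phi\to0$ for every boundary arc $\gamma$. (If $\beta$ lies on the arc, make a detour around it. This changes $\int_\gamma d\Phi$ only by $\pm i$.) Summing over the arcs gives $(M-1)/M\to0$, a contradiction.
\end{proof}

The sequence of poles was arbitrary, so the proposition gives a uniform bound. Let $E$ be a compact subset of $\overline\HH\smallsetminus\{x_1,\dots,x_{2n},\infty\}$, and let $N$ be a closed ball of $\overline\HH$ disjoint from $E$. Then, as $\delta\to0$,
\begin{equation}\label{bound}
\osc_N\Phi=O(1)\quad\text{uniformly over all $u$ with }\phi^\delta(u)\in E .
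\end{equation}

\subsection{Proof of Theorem~\ref{main}}
\emph{Interior points.} Let $\beta\in\HH$, and let $\Psi$ be a subsequential limit of $\Phi$, so that~\eqref{Cpsi} holds without the factor $M$. The function $C(u,\cdot)-C_\CC(u,\cdot)$ is discrete holomorphic in a neighborhood of $u$, including at $u$. It is $O(\delta)$ near a small fixed circle around $u$, hence also inside the circle. Together with~\eqref{Cpsi}, this proves the last assertion of the theorem.

Comparing~\eqref{Cpsi} with~(F2), we now find $\Psi'(\zeta)=\frac1{2\pi(\beta-\zeta)}+O(1)$ near $\beta$. By Proposition~\ref{limit} and Liouville's theorem,
\[
\Psi'(\zeta)=\frac{s(\zeta)}{2\pi}\bigg(\frac{1}{s(\beta)\,(\beta-\zeta)}+\frac{1}{\overline{s(\beta)}\,(\overline\beta-\zeta)}\bigg).
\]
This does not depend on the subsequence. Substituting it in~\eqref{Cpsi} gives~\eqref{formula}.

\emph{Flat points.} Near a flat point, consider a discrete holomorphic function that vanishes on the first outer row (or column) of squares. Reflect it in the center line of this row, oddly on the sublattice that meets the row and evenly on the other. The result is discrete holomorphic in a full disc.

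This applies to $\Phi_B$ minus its boundary value. By~\eqref{bound}, (F1) and~\eqref{deriv}, $\delta^{-1}C(u,v)$ is therefore bounded near any pair of distinct interior or flat points. The same reflection applies to $C(\cdot,v)$ and to $C(u,\cdot)$. So by~(F1), near such a pair $\delta^{-1}C$ is uniformly Lipschitz in each variable on each sublattice. Hence~\eqref{formula} extends from interior points to flat points by continuity. \qed

\section{The double-dimer height function and the proof of Corollary~\ref{double}}\label{S5}

\subsection{Summation along edges}
Let $e$ be an oriented edge with midpoint $z$, vector $dz$ and squares $u,v$. Put $\zeta=\phi(z)$ and $d\zeta=\phi'(z)\,dz$. We have $\epsilon_e\delta K(v,u)=i\,dz$, and $K(v,u)\eta_u\eta_v$ is real. Therefore, up to an error $o(\delta)$,
\begin{equation}\label{edge}
\epsilon_e\,\delta K(v,u)\,\eta_u\eta_v\,P(u)^\sigma Q(v)^\tau=
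\begin{cases}
(i\,d\zeta)^\sigma&\text{if }\sigma=\tau,\\[2pt]
\eta_v^2\,\big(i\,dz\;\overline{\phi'(z)s(\zeta)}/s(\zeta)\big)^\sigma&\text{if }\sigma\ne\tau.
\end{cases}
\end{equation}
The function $s$ has cancelled in the first line. In the second, the sign $\eta_v^2$ alternates along every lattice line. We call terms containing such a sign \emph{alternating}. They disappear in the limit from any Riemann sum along lattice segments with continuous weights.

\subsection{Proof of Corollary~\ref{double}}
We also write $u_0,v_0$ for the two boundary squares. Choose $\phi$ so that their limits have real images $a<b$.

On a flat piece of type $k$ we have $s\in i^{1-k}\RR$. An inner black boundary square there has index $1-k$, and at an inner white boundary square $\overline\eta_v\phi'\in i^{1+k}\RR$. So $P(u_0)$ and $Q(v_0)$, evaluated at the limit points, are real and nonzero. By~\eqref{formula}, $C(u_0,v_0)\ne0$ for small $\delta$. Thus the domain with $u_0$ and $v_0$ removed is tileable. By the Schur complement formula, its coupling function $C'$ satisfies
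\begin{equation}\label{factor}
C(u,v)-C'(u,v)=\frac{C(u,v_0)\,C(u_0,v)}{C(u_0,v_0)}.
\end{equation}
By~\eqref{formula}, the right-hand side equals
\[
\frac{\delta\,\eta_u\eta_v}{2\pi}\sum_{\sigma,\tau}\frac{(a-b)\,P(u)^\sigma Q(v)^\tau}{(\phi(u)^\sigma-b)(a-\phi(v)^\tau)}+o(\delta).
\]
By~(F3), the expected increment of the double-dimer height along $e$ is $-\epsilon_eK(v,u)$ times this quantity. By~\eqref{edge}, up to alternating terms and $o(\delta)$ this increment is
\[
-\frac1\pi\re\frac{(a-b)\,i\,d\zeta}{(\zeta-b)(a-\zeta)}=\frac1\pi\,d\arg\frac{\zeta-b}{\zeta-a}.
\]
Sum it along a broken lattice line starting at a flat point of $(v_0u_0)$; there are such points near $u_0$. The limit is $\frac1\pi\arg\frac{\zeta-b}{\zeta-a}$, the harmonic measure of $(a,b)$. \qed

\medskip
This covers a polygon approximated by tileable lattice polygons with the same number of sides, as in~\cite[Theorem~1.2]{R}. All boundary points other than the corners are then flat, and the colors of the corners are constant along subsequences.

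\section{The Gaussian Free Field and the proof of Corollary~\ref{gff}}\label{S6}

\subsection{Cumulants of the increments}
The next computation goes back to~\cite{K01}. The identity for cycles in its proof can be found in~\cite{B}.

\begin{lemma}\label{cum}
Let $k\ge2$ oriented edges stay in a compact subset of $\Om$, at mutual distances bounded below. Up to alternating terms and $o(\delta^k)$, the joint cumulant of $dh(e_1),\dots,dh(e_k)$ equals $\pi^{-1}d_1d_2G(z_1,z_2)$ if $k=2$, and $0$ if $k\ge3$.
\end{lemma}

\begin{proof}
By~(F3), for any distinct edges the cumulant is
\begin{equation}\label{cycles}
-\sum_\nu\prod_{j=1}^k\epsilon_{e_j}A(e_j,e_{\nu(j)}),
\end{equation}
where $\nu$ runs over the $k$-cycles. By~\eqref{formula} and~\eqref{edge}, its non-alternating part is
\[
-\frac1{(2\pi)^k}\sum_{\sigma_1,\dots,\sigma_k}\ \prod_j(i\,d\zeta_j)^{\sigma_j}\ \sum_\nu\prod_j\frac1{w_j-w_{\nu(j)}},\qquad w_j=\zeta_j^{\sigma_j}.
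\]
For $k=2$ this is $-\frac1{4\pi^2}d_1d_2\sum\sigma_1\sigma_2\log(w_1-w_2)=\pi^{-1}d_1d_2G$. For $k\ge3$ the sum over $\nu$ vanishes. Indeed, inserting $k$ between consecutive elements $j,l$ of a $(k-1)$-cycle multiplies the product by $\frac1{w_j-w_k}-\frac1{w_l-w_k}$, and these factors add up to zero around the cycle.
\end{proof}

\subsection{Heights at distinct points}
We sum Lemma~\ref{cum} along paths to the boundary, treating their ends as in~\cite{CD}. This uses the weak Beurling estimate~\cite[Proposition~2.11]{CS}: for an absolute $\alpha\in(0,1)$, a simple random walk started at distance $d$ from $\partial\Omd$ moves a distance $r$ before crossing $\partial\Omd$ with probability $O(((\delta+d)/r)^\alpha)$.

Take disjoint small closed balls $N_1,\dots,N_k$ of $\overline\HH$, centered on an arc of type $0$ and avoiding $\infty$, the marked points and the points $\phi(z_j)$. Choose $y_j\in\Om$ with $\phi(y_j)$ very close to the center of $N_j$. Let the lattice path $\gamma_j$ follow a fixed broken line with sides parallel to the axes from $z_j$ to $y_j$. Let it then continue to $\partial\Omd$ along a shortest lattice path with at most one turn. By~(F4), this tail stays well inside $N_j$. We take the broken lines disjoint from each other and from the other balls. Along a subsequence the tails converge to paths in $\Om$ that end on $\partial\Om$.

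Let $u$ be adjacent to $\gamma_l$, and let $v$ be adjacent to $\gamma_j$, $j\ne l$, at length $t$ from its boundary end. We claim that
\begin{equation}\label{tail}
|C(u,v)|=O\big(\delta\,(\delta+t)^{\alpha-1}\big).
\end{equation}
For $t$ bounded below, this follows from~\eqref{bound}, (F1) and~\eqref{deriv}. On the tail, the distance from $v$ to $\partial\Omd$ is comparable to $\delta+t$. In $N_j$, the restriction of $\Phi_B$ to $B_0$ is harmonic, is constant on the boundary, and has bounded oscillation by~\eqref{bound}. By~(F4), a walk started near $v$ must move a distance bounded below in order to leave $N_j$. So within distance $t/2+2\delta$ of $v$, this function differs from its boundary value by $O((\delta+t)^\alpha)$. Now~(F1) and~\eqref{deriv} give~\eqref{tail}.

Since $\hbar=0$ on the boundary, the joint cumulant of the $\hbar(z_j)$ is the sum of~\eqref{cycles} over $e_j\in\gamma_j$, with the paths oriented away from the boundary. Each white square $v_{e_j}$ occurs once in each product. By~\eqref{tail}, the terms with an edge within length $\varepsilon$ of a boundary end contribute $O(\varepsilon^\alpha)$. Lemma~\ref{cum} applies to the remaining terms. As $G$ vanishes at the boundary, letting $\delta\to0$ and then $\varepsilon\to0$ proves part~1.

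\subsection{Test functions}
By Theorem~\ref{main} and~(F2), on compact subsets of $\Om$ we have
\begin{equation}\label{near}
|A(e,e')|=O\big(\delta/(\delta+|e-e'|)\big).
\end{equation}

\emph{The variance.} By part~1, $\Gamma(z,z')=\EE[\hbar(z)\hbar(z')]$ tends to $G/\pi$ locally uniformly off the diagonal. If $z,z'$ are close or equal, draw segments $[z,y]$ and $[z',y']$ of a small fixed length, pointing away from each other along the coordinate in which $z,z'$ differ most. Then $\Gamma(y,z')$, $\Gamma(z,y')$ and $\Gamma(y,y')$ are bounded. By~\eqref{cycles} and~\eqref{near}, the covariance of the increments of $\hbar$ along the two segments is $O(1+|\log(\delta+|z-z'|)|)$. So $\Gamma(z,z')$ obeys the same integrable bound, and the variance of $\hbar(f)$ has the stated limit.

\emph{Higher cumulants.} Suppose first that $\int f=0$. Then $f=\operatorname{div}\theta$ for a smooth vector field $\theta$ with compact support in $\Om$. Centered differences of $\theta$ approximate $f$ within $O(\delta^2)$, and $\hbar=O(1/\delta)$ deterministically. Summation by parts gives
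\[
\hbar(f)=S+O(\delta),\qquad S=\sum_e\theta_e(\one_e-\EE\one_e),\qquad \theta_e=\epsilon_e\,\langle\theta(e),dz\rangle=O(\delta).
\]
Let $\Theta$ be the diagonal matrix with entries $\theta_e$. By~(F3),
\[
\EE\exp\Big(t\sum_e\theta_e\one_e\Big)=\det\big(I+(e^{t\Theta}-I)A\big).
\]
So for $k\ge3$, the $k$th cumulant of $S$ is a fixed linear combination of the traces of $\Theta^{k_1}A\cdots\Theta^{k_m}A$, with $k_j\ge1$ and $k_1+\dots+k_m=k$. By~\eqref{near}, such a trace is $O(\delta^{k-m}I_m)$, where
\[
I_m=\int\prod_{j=1}^m\frac{d^2z_j}{\delta+|z_j-z_{j+1}|},\qquad z_{m+1}=z_1,
\]
and the integral is over a bounded set. We have $I_1=O(1/\delta)$ and $I_2=O(|\log\delta|)$. For $m\ge3$ the integral converges even at $\delta=0$.

Hence only the trace of $(\Theta A)^k$ can survive, and its terms in which two edges are close make a uniformly small contribution. Remove these terms by a smooth symmetric cutoff. After symmetrization, what remains is a multiple of a Riemann sum of~\eqref{cycles} with continuous weights. It tends to zero by Lemma~\ref{cum}. Thus $\hbar(f)$ is asymptotically Gaussian.

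For general $f$, choose $f_\varepsilon\in C_c^\infty(\Om)$ with $\int f_\varepsilon=\int f$ and $\iint f_\varepsilon Gf_\varepsilon<\varepsilon$. For example, transplant to $\Om$ a radial density concentrated near the boundary of the unit disc. Then $\hbar(f-f_\varepsilon)$ is asymptotically Gaussian, and the limiting variance of $\hbar(f_\varepsilon)$ is less than $\varepsilon$. Letting $\varepsilon\to0$ proves part~2. \qed

\begin{thebibliography}{99}

\bibitem{BL}
N. Berestycki, M. Liu, {\it Piecewise Temperleyan dimers and a multiple SLE$_8$}, arXiv:2301.08513.

\bibitem{BP}
I. Binder, D. Pechersky, {\it Orthodiagonal maps, tilings of rectangles, and their convergence to conformal maps}, arXiv:2407.20851.

\bibitem{B}
C. Boutillier, {\it Pattern densities in fluid dimer models}, arXiv:math/0603324.

\bibitem{BSST}
R. L. Brooks, C. A. B. Smith, A. H. Stone, W. T. Tutte, {\it The dissection of rectangles into squares}, Duke Math. J. 7 (1940), 312--340.

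\bibitem{CD}
D. Chelkak, Z. Deiman, {\it Domino tilings of black-and-white Temperleyan cylinders}, arXiv:2601.13332.

\bibitem{CHI}
D. Chelkak, C. Hongler, K. Izyurov, {\it Conformal invariance of spin correlations in the planar Ising model}, Ann. of Math. (2) 181 (2015), 1087--1138.

\bibitem{CLR}
D. Chelkak, B. Laslier, M. Russkikh, {\it Dimer model and holomorphic functions on t-embeddings of planar graphs}, arXiv:2001.11871.

\bibitem{CS}
D. Chelkak, S. Smirnov, {\it Discrete complex analysis on isoradial graphs}, Adv. Math. 228 (2011), 1590--1630.

\bibitem{Ka}
P. W. Kasteleyn, {\it The statistics of dimers on a lattice. I}, Physica 27 (1961), 1209--1225.

\bibitem{K97}
R. Kenyon, {\it Local statistics of lattice dimers}, Ann. Inst. H. Poincar\'e Probab. Statist. 33 (1997), 591--618.

\bibitem{K00}
R. Kenyon, {\it Conformal invariance of domino tiling}, Ann. Probab. 28 (2000), 759--795.

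\bibitem{K01}
R. Kenyon, {\it Dominos and the Gaussian free field}, Ann. Probab. 29 (2001), 1128--1137.

\bibitem{KS}
R. Kenyon, S. Sheffield, {\it Dimers, tilings and trees}, J. Combin. Theory Ser. B 92 (2004), 295--317.

\bibitem{P}
Ch. Pommerenke, {\it Boundary behaviour of conformal maps}, Springer, Berlin, 1992.

\bibitem{R}
M. Russkikh, {\it Dimers in piecewise Temperleyan domains}, Comm. Math. Phys. 359 (2018), 189--222; arXiv:1611.07884.

\bibitem{Sk}
M. Skopenkov, {\it The boundary value problem for discrete analytic functions}, Adv. Math. 240 (2013), 61--87.

\end{thebibliography}
\end{document}
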